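\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ImH}{\operatorname{Im}\HH}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\mathrm{#1}}

\begin{document}
\title{Holonomy Groups of Compact $\Gt$-Manifolds: Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
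\maketitle

\begin{abstract}
If a closed Riemannian $7$-manifold carries a parallel spinor, its holonomy group is a subgroup of $\Gt$, and it need not be connected.
We determine which subgroups arise: up to conjugacy there are exactly $48$, of which $36$ are finite.
We also show that exactly $25$ groups occur as the fundamental group when the universal cover is the product of a K3 surface and $\R^3$.
\end{abstract}

\section{Introduction}
In this paper, a $\Gt$-manifold is a closed connected Riemannian $7$-manifold $M$ whose holonomy group is contained in $\Gt$.
Equivalently, $M$ has a spin structure with a non-zero parallel spinor.
The identity component of the holonomy group is $\Gt$, $\SU(3)$, $\SU(2)$ or trivial \cite[Section 10.2]{Jo}.
By the Cheeger--Gromoll theorem \cite{CG}, the universal cover of $M$ is accordingly compact, the product of a Calabi--Yau threefold and $\R$, the product of a K3 surface and $\R^3$, or $\R^7$.
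We say that $M$ is of type K in the third case.
Our main result determines the full holonomy group.

\begin{Thm}[Theorem \ref{main}]\label{intro1}
Up to conjugacy, exactly $48$ subgroups of $\Gt$ are holonomy groups of closed Riemannian $7$-manifolds. They are
\begin{enumerate}
\item $\Gt$, $\SU(3)$ and $\SU(3)\rtimes C_2$;
\item the preimages under $\SO(4)\to\SO(4)/\SU(2)=\SO(3)$ of the nine rotation groups
$$1,\ C_2,\ C_3,\ C_4,\ C_6,\ C_2^2,\ D_6,\ D_8,\ D_{12};$$
\item the $36$ finite groups listed in Theorem \ref{flat}.
\end{enumerate}
\end{Thm}

Here $C_n$ and $D_n$ are the cyclic and the dihedral group of order $n$.

For locally irreducible manifolds with parallel spinors, full holonomy groups were studied by McInnes \cite{Mc}, Wang \cite{Wa}, and Moroianu and Semmelmann \cite{MS}.
In dimension seven this case yields only $\Gt$ itself.
The reducible case does not follow from it, and its difficulty is pointed out in \cite{AKWW}: one has to decide which finite groups act freely on a product with a torus.
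In dimension six, the corresponding free quotients with $b_1=0$ are the Calabi--Yau threefolds with infinite fundamental group, classified by Oguiso and Sakurai \cite{OS} and by Hashimoto and Kanazawa \cite{HK}.
In dimension seven, to our knowledge, only parts of the answer were available.
The group $\SU(3)\rtimes C_2$ is the holonomy group of the barely $\Gt$-manifolds of Harvey and Moore \cite{HM}.
Examples of type K come from mapping tori and from Hitchin's free action of $C_2^2$ on a K3 surface \cite{Hi}.
Lutowski \cite{Lu} enumerated by computer the flat $7$-manifolds with cyclic holonomy, and Tolcachier \cite{To} constructed flat $\Gt$-solvmanifolds with cyclic holonomy.

For manifolds of type K we prove more.
The fundamental group is then a three-dimensional space group, and its point group determines the holonomy.

\begin{Thm}[Theorem \ref{typeK}]\label{intro2}
Up to isomorphism, exactly $25$ groups are fundamental groups of $\Gt$-manifolds of type K. Sixteen of them have first Betti number zero.
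\end{Thm}

Both proofs use a principle that also underlies \cite{OS,HK}.
If a group acts freely on the total space of an equivariant fibration, then an element with a fixed point on the base acts freely on a fibre.
No computer calculation is needed.
Our results classify groups; we do not enumerate the deformation classes of manifolds that realize a given group.

\subsection*{Structure of Paper}
Section 2 collects facts about $\Gt$ and about finite group actions on tori.
Section 3 treats manifolds of type K, assuming one non-existence statement for K3 surfaces, Lemma \ref{key} (Key Lemma).
That lemma is proved in Section 4.
Section 5 treats flat manifolds and completes the proof of Theorem \ref{intro1}.

\section{The Group $\Gt$ and Actions on Tori}
We refer to \cite{HL,Jo} for $\Gt$ and to \cite{Ch,Wo} for flat manifolds.
We write $\zeta_n=e^{2\pi i/n}$, $\omega=\zeta_3$, $\zeta=\zeta_8$ and $\xi=\zeta_{12}$, and we let $\mu_n$ be the group of $n$-th roots of unity.

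\subsection{The Group $\Gt$}
We use two models of the standard representation $V=\R^7$.

The first is $V=\R\oplus\C^3$.
The stabilizer of a vector in $\R\setminus\{0\}$ is $\SU(3)$.
The stabilizer of the line $\R$ is $\SU(3)\rtimes\gen{\kappa}$, where $\kappa(s,z)=(-s,\bar z)$.
A diagonal element of $\SU(3)$ is written $(\lambda_1,\lambda_2,\lambda_3)$.
Every element of $\Gt$ is conjugate to such a triple, which is unique up to permutation and inversion.

The second is $V=\ImH\oplus\HH$.
The stabilizer of the associative $3$-plane $\ImH$ is $\SO(4)=(\Sp(1)\times\Sp(1))/\pm1$, acting by
$$[l,r](x,y)=(lx\bar l,\ ly\bar r).$$
The action on $\ImH$ gives a surjection $\SO(4)\to\SO(3)$ with kernel $\SU(2)=\{[1,r]\}$.
The rotation angles of $[e^{i\alpha},e^{i\beta}]$ are $2\alpha$, $\alpha+\beta$ and $\alpha-\beta$.

The group $\Gt$ is transitive on lines and on associative $3$-planes.
A subgroup that preserves a $2$-plane or a non-associative $3$-plane also preserves a line, spanned by the cross product or the associator of a basis.

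\begin{Thm}[\cite{Gr,La}]\label{conj}
Two homomorphisms from a finite group to $\Gt$ are conjugate if they have the same character on $V$.
\end{Thm}

For a finite diagonal group $H\subset\SU(3)$, put $D(H)=\gen{H,\kappa}$, and write $D(g)$ for $D(\gen g)$.
Suppose that $G\subset\Gt$ contains $H$ with index two and that $G\setminus H$ consists of involutions.
These involutions invert $H$, and every involution in $\Gt$ has trace $-1$.
Hence $G$ is conjugate to $D(H)$ by Theorem \ref{conj}.

An element of finite order is called rational if its characteristic polynomial on $V$ has rational coefficients.
The following list is well known.

\begin{Lem}\label{rational}
There are $14$ conjugacy classes of rational elements in $\Gt$, represented by the identity and
$$
\begin{array}{lll}
\cl{2A}=(1,-1,-1), & \cl{3A}=(1,\omega,\omega^2), & \cl{3B}=(\omega,\omega,\omega),\\
\cl{4A}=(1,i,-i), & \cl{4B}=(-1,i,i), & \cl{7A}=(\zeta_7,\zeta_7^2,\zeta_7^4),\\
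\cl{6A}=(1,-\omega,-\omega^2), & \cl{6B}=(\omega,-\omega,-\omega), & \cl{6C}=(-1,\omega,-\omega^2),\\
\cl{8A}=(-1,\zeta,\zeta^3), & \cl{8B}=(i,\zeta,\zeta^5), &\\
\cl{12A}=(-1,\xi,\xi^5), & \cl{12B}=(\omega,\xi,\xi^7). &
\end{array}
$$
\end{Lem}
\begin{proof}
We need $\lambda_1\lambda_2\lambda_3=1$, and the multiset of the $\lambda_j^{\pm1}$ must be Galois invariant.
If all $\lambda_j$ have degree at most two, then they all lie in $\mu_4$ or all lie in $\mu_6$.
This gives the classes of order at most six.
If some $\lambda_j$ has degree four, then two entries and their inverses are its four conjugates, and the third entry has degree at most two.
This excludes the orders $5$ and $10$ and gives the classes of order $8$ and $12$.
If some $\lambda_j$ has degree six, the $\lambda_j^{\pm1}$ are all the primitive $m$-th roots of unity for $m=7,9,14$ or $18$.
The product condition can be met only for $m=7$.
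\end{proof}

\subsection{Actions on Tori}\label{tori}
Let a finite group $G$ act by affine maps on a torus $T=U/L$.
The action has a class in $H^1(G,T)=H^2(G,L)$.
An element $g$ has a fixed point if and only if this class restricts to zero on $\gen g$.
If $1$ is not an eigenvalue of $g$ on $U$, then $g$ has a fixed point.

Let $W\subset U$ be a subrepresentation that can be realized over $\Q$.
Then there is an equivariant surjection $U\to W$ which maps $L$ onto a lattice.
It induces an equivariant fibration $T\to B$ over a torus with tangent space $W$.
The fibres are tori whose tangent representation is equivalent to $W^\perp$.
We call $B$ a \emph{base torus} for $W$.

The next lemma is a form of an argument of Hiller and Sah \cite{HS}.

\begin{Lem}\label{coprime}
Let $N$ be a normal subgroup of $G$ and $p$ a prime not dividing $|N|$.
Let $g\in G$ be an element of order $p$ without fixed points on $T$.
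\begin{enumerate}
\item The element $g$ has no fixed point on the base torus $B$ for $U^N$.
\item If $[G:N]=p$, then $U^G\neq0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Averaging over $N$ gives $L\otimes\Z_{(p)}=L'\oplus L''$, where $N$ acts trivially on $L'$ and has no invariants in $L''$.
Then $H^*(N,L'')=0$, and therefore $H^2(G,L'')=0$.
So the component of the class of the action in $H^2(G,L')$ is non-zero on $\gen g$.
As $L'$ is the localized lattice of $B$, this proves (1).
In particular $g$ fixes a non-zero vector of $U^N$, which proves (2).
\end{proof}

\section{$\Gt$-Manifolds of Type K}
Space groups are denoted as in \cite{IT}.
Two enantiomorphic groups are isomorphic, and we list only one of them.

\begin{Thm}\label{typeK}
The fundamental groups of $\Gt$-manifolds of type K are the following $25$ space groups $\Gamma$.
The holonomy group is the preimage in $\SO(4)$ of the point group $P\subset\SO(3)$ of $\Gamma$.
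$$
\begin{array}{|c|l|}\hline
P & \Gamma\\ \hline
1 & P1\\
C_2 & P2,\ P2_1,\ C2\\
C_3 & P3_1\\
C_4 & P4_1,\ P4_2,\ I4_1\\
C_6 & P6_1\\ \hline
C_2^2 & P222,\ P222_1,\ P2_12_12,\ P2_12_12_1,\ C222_1,\ C222,\ F222,\ I222,\ I2_12_12_1\\
D_6 & P3_112,\ P3_121\\
D_8 & P4_122,\ P4_12_12,\ P4_22_12,\ I4_122\\
D_{12} & P6_122\\ \hline
\end{array}
$$
\end{Thm}

We first reduce the problem to a question about isometries of K3 surfaces.
This leaves $28$ candidates, of which we exclude three.
We then realize the other $25$ using three explicit surfaces.

\subsection{Reduction to K3 Surfaces}
Let $S$ be a K3 surface with a hyperk\"ahler metric and K\"ahler forms $\omega_1,\omega_2,\omega_3$.
The finite group $\Isom(S)$ acts on the span of these forms through a homomorphism
$$\theta\colon\Isom(S)\to\SO(3).$$
An isometry $f$ is holomorphic for the complex structure given by an axis of $\theta(f)$.
It multiplies the holomorphic $2$-form by $e^{\pm i\alpha}$, where $\alpha$ is the angle of $\theta(f)$.
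Its holomorphic Lefschetz number is thus $1+e^{\mp i\alpha}$, and hence
\begin{equation}\label{half}
\text{if $f$ has no fixed point, then $\theta(f)$ is a half-turn.}
\end{equation}

\begin{Def}
Let $\Gamma\subset\R^3\rtimes\SO(3)$ be a space group.
A homomorphism $\rho\colon\Gamma\to\Isom(S)$ is \emph{admissible} if $\theta(\rho(\gamma))$ is the linear part of $\gamma$ for all $\gamma$, and $\rho(\gamma)$ has no fixed point whenever $\gamma\neq1$ has finite order.
\end{Def}

\begin{Prop}\label{reduction}
The $\Gt$-manifolds of type K are the quotients $(S\times\R^3)/\Gamma$ defined by admissible homomorphisms.
The holonomy group of such a quotient is the preimage of the point group of $\Gamma$, and every non-trivial element of finite order in $\Gamma$ is a half-turn.
\end{Prop}
\begin{proof}
On the universal cover, the parallel $3$-form is $dx_1\wedge dx_2\wedge dx_3-\sum dx_j\wedge\omega_j$.
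An isometry $(f,\gamma)\in\Isom(S)\times\Isom(\R^3)$ preserves it if and only if $\theta(f)$ is the linear part of $\gamma$.
By \eqref{half}, the deck group contains no element $(f,1)$ with $f\ne1$.
It therefore projects isomorphically onto a subgroup $\Gamma\subset\Isom(\R^3)$, which is discrete and cocompact because $S$ is compact.
The elements of $\Gamma$ with a fixed point in $\R^3$ are those of finite order.
So the action on $S\times\R^3$ is free exactly when $\rho$ is admissible.
The holonomy group lies in $\SO(4)$, contains $\SU(2)$, and acts on $\R^3$ through the point group.
The last assertion follows from \eqref{half}.
\end{proof}

By the tables of site symmetries in \cite{IT}, there are $28$ isomorphism classes of orientation preserving space groups with no rotation of order greater than two.
They are the $25$ groups of Theorem \ref{typeK} and the groups $P6_2$, $P6_222$ and $P4_222$.
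To exclude the last one we need the following lemma, proved in Section \ref{keysection}.

\begin{Lem}[Key Lemma]\label{key}
There are no $a,b,r\in\Isom(S)$ with the following properties.
\begin{enumerate}
\item The elements $a,b,r,ar,br$ are involutions without fixed points.
\item The rotation $\theta(ab)$ has order four, and $\theta(r)=\theta(ab)^2$.
\end{enumerate}
\end{Lem}

\begin{Prop}\label{three}
The groups $P6_2$, $P6_222$ and $P4_222$ have no admissible homomorphism.
\end{Prop}
\begin{proof}
Suppose that $\rho$ is admissible.
The first two groups contain a screw motion $\gamma$ of angle $\pi/3$ and a half-turn $\delta$ about the same axis.
Some power $h$ of $\rho(\gamma)$ has odd order $m$ and has $\theta(h)$ of order three.
Since $(h\rho(\delta))^m=\rho(\delta)$, the isometry $h\rho(\delta)$ has no fixed point.
Its image under $\theta$ has order six, contradicting \eqref{half}.

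The group $P4_222$ contains the half-turns
$$(x,-y,-z),\qquad (y,x,\tfrac12-z),\qquad (-x,-y,z),$$
and the product of the third with either of the first two is again a half-turn.
Their images $a,b,r$ under $\rho$ contradict Lemma \ref{key}.
\end{proof}

\subsection{Construction}
Let a finite group act on a K3 surface by holomorphic and antiholomorphic maps.
By averaging, there is a K\"ahler class which the former preserve and the latter send to its negative.
The unique Ricci-flat metric in this class is invariant.
Under $\theta$, the holomorphic maps become rotations about a common axis, which we call vertical.
The antiholomorphic maps become half-turns about horizontal axes.

\begin{Ex}\label{elliptic}
Consider the elliptic K3 surfaces over $\PP^1$ with Weierstrass equations
$$y^2=x^3+s^{12}+t^{12},\qquad y^2=x^3+(s^8+t^8)x.$$
Let $g(x,y)=(\omega x,-y)$ on the first and $g(x,y)=(-x,iy)$ on the second.
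On both, let $a(s,t,x,y)=(-\bar t,\bar s,\bar x,\bar y)$.
Then $a^2=1$ and $aga=g^{-1}$, and $\theta$ maps $\gen{g,a}$ isomorphically onto $D_{12}$ and $D_8$ respectively.
Each $ag^k$ covers the antipodal map of $\PP^1$, so it has no fixed point.
\end{Ex}

The next surface is an equivariant Horikawa model, as used for holomorphic actions in \cite[Section 3.2]{HK}.

\begin{Ex}\label{horikawa}
Let $S$ be the K3 surface with affine equation
$$v^2=x^4(y^2+y^{-2}+3)+(y^2+y^{-2}+4).$$
It is the double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(4,4)$, and its $2$-form is $dx\wedge dy/(yv)$.
Put
$$g=(ix,y,v),\qquad r=(-x,-y,v),\qquad a=(\bar x,-1/\bar y,-\bar v).$$
These maps generate $\gen{g,a}\times\gen r\cong D_8\times C_2$.
The rotation $\theta(g)$ has order four, and $\theta(r)=\theta(g)^2$.

We claim that $r$, $a$, $ag$ and $ar$ have no fixed points.
The map $r$ exchanges the two points over each of its four fixed points on $\PP^1\times\PP^1$.
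The maps $a$ and $ag$ act antipodally on $y$.
A fixed point of $ar=(-\bar x,1/\bar y,-\bar v)$ would have $x\in i\R\cup\{\infty\}$ and $|y|=1$.
There $v$ (or $v/x^2$, if $x=\infty$) is real and non-zero, and $ar$ changes its sign.
In particular $\gen{a,r}\cong C_2^2$ acts freely; the first such action is due to Hitchin \cite{Hi}.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{typeK}]
By Propositions \ref{reduction} and \ref{three}, it remains to find an admissible homomorphism for each of the $25$ groups.
We are free to rotate the triple $(\omega_1,\omega_2,\omega_3)$.

For the thirteen groups with $P\subset C_2^2$, we take $\Gamma\to P\subset\gen{a,r}$ in Example \ref{horikawa}.
In the eight groups
$$P3_1,\ P3_112,\ P3_121,\ P4_1,\ P4_122,\ P4_12_12,\ P6_1,\ P6_122,$$
the axis of every half-turn is perpendicular to the principal axis.
For them we take $\Gamma\to P\subset\gen{g,a}$ in Example \ref{elliptic}.

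Since $P4_2\subset P4_22_12$ and $I4_1\subset I4_122$, only $\Gamma=P4_22_12$ and $\Gamma=I4_122$ remain.
In both, the horizontal translations form the lattice $\Z^2$.
The two groups contain respectively
$$\gamma=(\tfrac12-x,\ y+\tfrac12,\ \tfrac12-z),\qquad \gamma=(-x,\ y+\tfrac12,\ \tfrac14-z),$$
and every element of the coset $\Z^2\gamma$ has infinite order.
The group $\Gamma'=\Gamma/\Z^2$ acts on the $z$-line as an infinite dihedral group.
The kernel of this action is generated by the class $\delta$ of a vertical half-turn.
An element of $\Gamma'$ which reverses the line is an involution, since the square of a representative is a horizontal translation.
Let $\alpha$ be the class of $\gamma$, and let $\beta\in\Gamma'$ induce an adjacent reflection of the line.
Then
$$\Gamma'=(\gen\alpha*\gen\beta)\times\gen\delta.$$
The linear parts of $\alpha$ and $\beta$ generate $D_8$, so their axes make an angle of $\pi/4$.
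In Example \ref{horikawa}, define
$$\rho(\alpha)=agr,\qquad\rho(\beta)=a,\qquad\rho(\delta)=r.$$
After a rotation of the triple, $\theta\circ\rho$ is the linear part.
The class of a half-turn of $\Gamma$ is not conjugate to $\alpha$, so it is conjugate to $\delta$, $\alpha\delta$, $\beta$ or $\beta\delta$.
These are mapped to $r$, $ag$, $a$ and $ar$.
Hence $\rho$ is admissible.
\end{proof}

\section{Key Lemma}\label{keysection}
Suppose that $a,b,r$ are as in Lemma \ref{key}, and put $g=ab$.
By (1), $r$ commutes with $a$ and $b$.
We give $S$ the complex structure defined by the axis of $\theta(g)$.
Then $a$ and $b$ are antiholomorphic, $r$ is an Enriques involution, and $g$ multiplies the $2$-form by $\pm i$.
For odd $m$, the element $ag^m$ is conjugate to $b$ in $\gen{a,b}$.
Replacing $b$ by such an element, we may assume that $g$ has order $2^d$ with $d\ge2$.

\subsection{Preparation}
\begin{Lem}
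The order of $g$ is four.
\end{Lem}
\begin{proof}
Suppose that $d\geq3$.
Then $g^{2^{d-1}}$ is a symplectic involution, so its differential at a fixed point is $-1$.
The fixed points of $g$ are therefore isolated, and the eigenvalues $\lambda,\lambda'$ at each of them are primitive $2^d$-th roots of unity.
The group $\gen{a,r}$ acts freely on these points.
It preserves the eigenvalues, because $a$ is antiholomorphic and inverts $g$.
The holomorphic Lefschetz formula \cite{AS} gives
$$1\mp i=4\sum\frac1{(1-\lambda)(1-\lambda')},$$
with one term for each orbit.
Normalize a $2$-adic valuation by $v(2)=1$.
The left side has valuation $1/2$.
Since $v(1-\lambda)=2^{1-d}\le1/4$, the right side has valuation at least $3/2$, a contradiction.
\end{proof}

Thus $G=\gen{a,b,r}\cong D_8\times C_2$; note that $r\neq g^2$, since $g$ has a fixed point by \eqref{half}.
The fixed locus $F$ of the anti-symplectic involution $g^2$ is a non-empty disjoint union of smooth curves.
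By \cite[Theorem 4.2.2]{Ni}, either $F$ consists of two elliptic curves, or at most one component of $F$ is non-rational.
By the Smith inequality, the sum of the Betti numbers of $F$ is at most $24$.

Put $g_1=g$ and $g_2=gr$.
These maps have no common fixed point.
Write $F=F_0\sqcup F_1\sqcup F_2$, where $F_j$ is the union of the components fixed pointwise by $g_j$ for $j=1,2$.
Let $\alpha_j=\chi(F_j)/2$, and let $n_j$ be the number of isolated fixed points of $g_j$.
These are exactly the fixed points of $g_j$ on $F_0$.

\begin{Lem}\label{counts}
The following hold.
\begin{enumerate}
\item $n_j=2\alpha_j+4$, and $\chi(S^{g_j})=4\alpha_j+4$.
\item On each $G$-orbit of components of $F_0$, the number of fixed points of $g_j$ is divisible by $8$.
In particular $\alpha_j\equiv2\bmod4$ and $\alpha_j\geq-2$.
\item $\chi(F)$ is divisible by $16$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) This formula is known \cite{ArS}.
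Say that $g_j$ multiplies the $2$-form by $i$.
An isolated fixed point has eigenvalues $-1,-i$ and contributes $(1-i)/4$ to the holomorphic Lefschetz number $1-i$.
A fixed curve of genus $\gamma$ contributes $-(1-\gamma)(1-i)/2$.
Hence $1=n_j/4-\alpha_j/2$.

(2) The group $G/\gen{g^2}\cong C_2^3$ acts on $F_0$.
Only $g_1$ and $g_2$ have fixed points there, and these are finite in number.
The quotient of an orbit of components is thus a closed connected surface, possibly non-orientable.
The quotient map is a $C_2^3$-covering, with four points over each branch point.
The local monodromies add up to zero, because the loops around the branch points do so in homology modulo two.
As $g_1$ and $g_2$ are independent in $C_2^3$, each occurs an even number of times.

(3) The involution $g^2r$ is symplectic and has eight fixed points.
The element $r$ and all antiholomorphic elements of $G$ have none.
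Therefore
$$16\,\chi(S/G)=\sum_{h\in G}\chi(S^h)=24+\chi(F)+8+2(4\alpha_1+4)+2(4\alpha_2+4),$$
and the $\alpha_j$ are even.
\end{proof}

\subsection{Proof of the Key Lemma}
\begin{proof}[Proof of Lemma \ref{key}]
Since $\alpha_1\ne0$, the locus $F$ is not a pair of elliptic curves.
So it has at most one non-rational component.
We show that $\chi(F)\geq16$ and that $F$ has a component of genus $\gamma\geq3$.
The sum of the Betti numbers of $F$ is then $\chi(F)+4\gamma\geq28$, which contradicts the Smith inequality.

\underline{Case $\alpha_1=-2$ or $\alpha_2=-2$.}
Say $\alpha_1=-2$.
Then $F_1$ contains a curve of genus at least three, and all components of $F_0$ and $F_2$ are rational.
Hence $\alpha_2\geq2$ and $n_2\geq8$, so $F_0$ has at least four components.
This gives $\chi(F)=2\alpha_1+2\alpha_2+\chi(F_0)\geq8$.
By Lemma \ref{counts} (3), we have $\chi(F)\geq16$.

\underline{Case $\alpha_1,\alpha_2\geq2$.}
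The space $H^2(S,\R)^r$ has dimension ten.
The trace of $g$ on it is
$$\tfrac12\bigl(\chi(S^{g_1})-2+\chi(S^{g_2})-2\bigr)=2\alpha_1+2\alpha_2+2\geq10.$$
So $g$ acts trivially on this space.
The trace of $g^2$ on it is $\frac12(\chi(F)-2+6)$, whence $\chi(F)=16$.

A rational component of $F_0$ is not preserved by $r$, so it is preserved by at most one $g_j$.
It therefore contains at most two of the $n_1+n_2\geq16$ isolated fixed points.
Suppose that all of these points lie on rational curves.
Then $F_0$ has at least eight rational components, and $F_1$ and $F_2$ have at least two each.
The Smith inequality forces $F$ to consist of twelve rational curves, contrary to $\chi(F)=16$.
Thus some $g_j$ has an isolated fixed point on a non-rational component.
That component is $G$-invariant, so $g_j$ is an involution of it with at least eight fixed points, by Lemma \ref{counts} (2).
By the Hurwitz formula its genus is at least three.
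\end{proof}

\section{Flat $\Gt$-Manifolds}
We call a finite subgroup $G\subset\Gt$ \emph{flat} if it acts freely by affine maps on a $7$-torus $T$ with tangent representation equivalent to $V$.
By Bieberbach's theorem, these are the finite holonomy groups of $\Gt$-manifolds.
Subgroups of a flat group are flat, and all its elements are rational.

Let $\Sigma\cong C_2^2$ be the group of diagonal sign matrices in $\SU(3)$, and define elements of $\SU(3)$ by
$$\tau(z)=(-z_1,z_3,z_2),\qquad\pi(z)=(z_2,z_3,z_1),\qquad\nu(z)=(iz_1,z_3,iz_2).$$

\begin{Thm}\label{flat}
Up to conjugacy there are exactly $36$ flat subgroups of $\Gt$.
\begin{enumerate}
\item Those which fix a non-zero vector are the $14$ cyclic groups given by Lemma \ref{rational} and the following $11$ groups.
$$
\begin{array}{|c|c||c|c||c|c|}\hline
C_2^2 & \Sigma & C_3\times C_6 & \gen{\cl{3A},\cl{6B}} & C_3\times D_6 & \gen{\cl{3A},\omega\tau}\\
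C_2\times C_4 & \gen{\Sigma,\cl{4A}} & D_6 & \gen{\cl{3A},\tau} & A_4 & \gen{\Sigma,\pi}\\
C_2\times C_6 & \gen{\Sigma,\cl{3A}} & D_8 & \gen{\cl{4A},\tau} & M_{16} & \gen{\Sigma,\nu}\\
C_3^2 & \gen{\cl{3A},\cl{3B}} & D_{12} & \gen{\cl{6A},\tau} & &\\ \hline
\end{array}
$$
\item Those which fix no non-zero vector are the following $11$ groups.
$$
\begin{array}{|c|c||c|c||c|c|}\hline
D_8 & D(\cl{4B}) & D_{24} & D(\cl{12A}) & Q_8 & \gen{[i,1],[j,1]}\\
D_{12} & D(\cl{6C}) & C_2^3 & D(\Sigma) & Q_8\circ C_4 & \gen{[i,1],[j,1],[1,i]}\\
D_{16} & D(\cl{8A}) & C_2\times D_8 & D(C_2\times C_4) & SD_{16} & \gen{[\zeta,i],[j,1]}\\
D_{16} & D(\cl{8B}) & S_4 & \gen{\Sigma,\pi,\tau\kappa} & &\\ \hline
\end{array}
$$
\end{enumerate}
\end{Thm}

Here $M_{16}$ and $SD_{16}$ are the modular and the semidihedral group of order $16$, and $\circ$ denotes the central product.
The groups in (2) belong to the manifolds with $b_1=0$.
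The $36$ groups are distinguished by their isomorphism types and the classes of their elements.
In Sections \ref{fix} and \ref{nofix} we show that every flat group is in the list.
In Section \ref{constr} we show that every group in the list is flat.

\subsection{Groups with a Fixed Vector}\label{fix}
Let $G\subset\SU(3)$ be flat.
It acts by rotations on a base circle for the line $\R\subset V$.
Let $G_0$ be the kernel of this action.
Then $G/G_0$ is cyclic, and $G_0$ acts freely on a fibre $A$, which is a complex torus with tangent space $\C^3$.
The translations of $T$ along a $G$-fixed vector transverse to $A$ commute with $G$.
Composing with one of them, we turn any $g\in G$ into an affine automorphism of $A$ with the same linear part and the same action on $G_0$ by conjugation.

\begin{Lem}\label{multiplier}
Let $\sigma\in G_0$ have order $n\geq2$, and let $\ell\subset\C^3$ be its fixed line.
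Suppose that $g\in G$ satisfies $g\sigma g^{-1}=\sigma^{\varepsilon}$ with $\varepsilon=\pm1$, and let $\lambda$ be the eigenvalue of $g$ on $\ell$.
Then one of the following holds:
$$\lambda=\varepsilon;\qquad n=2\text{ and }\lambda\in\mu_4;\qquad n=3\text{ and }\varepsilon\lambda\in\mu_3.$$
\end{Lem}
\begin{proof}
Let $E$ be the quotient of $A$ by the subtorus tangent to $\ell^\perp$.
A non-trivial power of $\sigma$ has no eigenvalue $1$ on $\ell^\perp$, so it preserves no fibre of $A\to E$.
Thus $\sigma$ acts on the elliptic curve $E$ as the translation by a point $p$ of order $n$, and $\lambda p=\varepsilon p$.
An automorphism of an elliptic curve of order $2$, $3$, $4$ or $6$ has fixed group $C_2^2$, $C_3$, $C_2$ or $0$ respectively.
Apply this to $\varepsilon\lambda$.
\end{proof}

For abelian threefolds, the non-cyclic part of the next lemma is in \cite[Theorem 0.1]{OS}.

\begin{Lem}
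Up to conjugacy in $\SU(3)$, the group $G_0$ is trivial, $\gen{n\cl A}$ with $n\in\{2,3,4,6\}$, $\Sigma$, or $\gen{\cl{4A},\tau}$.
\end{Lem}
\begin{proof}
Every element of $G_0$ has eigenvalue $1$ on $\C^3$.
Hence it has order $1,2,3,4$ or $6$, and the character of $\C^3$ is real.
So either $G_0$ fixes a non-zero vector of $\C^3$, or it is conjugate to a non-cyclic subgroup of $\SO(3)$.
In the first case, as in the previous proof, a non-trivial $G_0$ embeds in the translation group of an elliptic curve.
It is then an abelian subgroup of $\SU(2)$, and so is cyclic.
In the second case, Lemma \ref{coprime} (2) applied to $A$ shows that $G_0$ contains neither $D_6$ nor $A_4$.
This leaves $C_2^2$ and $D_8$.
\end{proof}

\begin{Prop}\label{listone}
A flat subgroup of $\SU(3)$ is conjugate to a group in Theorem \ref{flat} (1).
\end{Prop}
\begin{proof}
Write $G=\gen{G_0,g}$.
We may assume that $G$ is not cyclic, so that $G_0\neq1$.
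We apply Lemmas \ref{multiplier} and \ref{rational} in each case.

\underline{Case $G_0=\gen{\cl{2A}}$.}
We may take $g=(\lambda,\lambda_2,\lambda_3)$ diagonal, with $\lambda\in\mu_4$.
If $g$ had order $8$ or $12$, then $\cl{2A}$ would be a power of $g$.
So either all entries lie in $\mu_4$, or all lie in $\mu_6$ and $\lambda=\pm1$.
This gives $C_2^2$, $C_2\times C_4$ and $C_2\times C_6$.

\underline{Case $G_0=\gen{n\cl A}$ with $n=3,4,6$.}
If $\varepsilon=1$, then $g$ is diagonal.
Since $G$ is not cyclic, we have $\lambda\neq1$.
Thus $n=3$, and we may take $\lambda=\omega$.
The class $\cl{12B}$ is impossible, since $\cl{12B}\cdot\cl{3A}=(\omega,\xi^5,i)$ is not rational.
So all entries of $g$ lie in $\mu_6$, which gives $C_3^2$ and $C_3\times C_6$.
If $\varepsilon=-1$, then $g$ exchanges the last two coordinate lines.
Such an element is determined by $\lambda$ up to diagonal conjugation.
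We may therefore take $g=\tau$, or $n=3$ and $g=\omega\tau$.
This gives $D_6$, $D_8$, $D_{12}$ and $C_3\times D_6$.

\underline{Case $G_0=\Sigma$.}
The element $g$ permutes the coordinate lines, and its eigenvalue on any line that it preserves lies in $\mu_4$.
If $g$ is diagonal, we get $C_2^2$ or $C_2\times C_4$.
If $g$ induces a transposition, then multiplication by $\Sigma$ and conjugation bring it to $\tau$ or $\nu$.
We get $\gen{\Sigma,\tau}$, which is conjugate to $\gen{\cl{4A},\tau}$, or $M_{16}$.
If $g$ induces a $3$-cycle, it is diagonally conjugate to $\pi^{\pm1}$, and we get $A_4$.

\underline{Case $G_0=\gen{\cl{4A},\tau}$.}
After multiplying by $\tau$ if necessary, $g$ commutes with $\cl{4A}$.
Then $\lambda=1$, so $\gen{g,\cl{4A}}$ is a cyclic subgroup of $\SU(2)$ with rational generator.
It equals $\gen{\cl{4A}}$, and $G=G_0$.
\end{proof}

\subsection{Groups without a Fixed Vector}\label{nofix}
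Suppose that a flat group $G$ lies in $\SO(4)$.
We write $K=G\cap\SU(2)$ and $P=G/K\subset\SO(3)$.
Assume that $\ImH$ can be realized over $\Q$, and let $B$ be a base torus for it.
The group $K$ acts on $B$ by translations.
It acts faithfully, since its non-trivial elements have no eigenvalue $1$ on $\HH$.
Therefore
\begin{equation}\label{K}
K\text{ is cyclic of order }1,2,3,4\text{ or }6,\text{ and embeds $P$-equivariantly in }B.
\end{equation}
For the rest of Section \ref{nofix}, let $G$ be a flat group with $V^G=0$.

\begin{Lem}\label{line}
The group $G$ preserves a line.
\end{Lem}
\begin{proof}
Suppose not.
By a theorem of Hiss and Szczepa\'nski \cite{HSz}, the holonomy representation of a closed flat manifold of dimension at least two is reducible.
So $G$ preserves an associative $3$-plane and acts irreducibly on it.
Thus $G\subset\SO(4)$, and $P$ contains $A_4$.
Let $G'$ be the preimage of $A_4$, and apply \eqref{K} to $G'$.
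The group $A_4$ acts trivially on $K$, since $\operatorname{Aut}(K)$ has order at most two.
The four elements of $C_2^2\subset A_4$ add up to zero on $\ImH$, so $K$ is killed by $4$.
Hence $G'$ has a normal $2$-subgroup of index three.
By Lemma \ref{coprime} (2), $G'$ fixes a non-zero vector, which lies in $\HH$.
It follows that $K=1$ and that $V^{G'}$ is a line.
Since there is no rational element of order five, $G\cong P$ is $A_4$ or $S_4$.
So $G$ normalizes $G'$ and preserves this line, a contradiction.
\end{proof}

\begin{Prop}\label{odd}
If $G$ is not a $2$-group, then it is conjugate to $S_4$, $D(\cl{6C})$ or $D(\cl{12A})$.
\end{Prop}
\begin{proof}
By Lemma \ref{line}, we may assume that $G^+=G\cap\SU(3)$ has index two in $G\subset\SU(3)\rtimes\gen\kappa$.
The group $G^+$ is given by Proposition \ref{listone}.

Suppose that $G^+=A_4$.
Lemma \ref{coprime} (2) excludes $G\cong A_4\times C_2$, so $G\cong S_4$.
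The elements outside $G^+$ are antilinear on $\C^3$ and hence have trace $-1$ on $V$.
Theorem \ref{conj} identifies $G$ with the group in the table.

In all other cases $G=N\rtimes Q$, where $N\neq1$ has odd order and $Q$ is a $2$-group.
By Lemma \ref{coprime} (1), $Q$ acts freely on the base torus $B$ for $V^N$, and it has no invariant vector in $V^N$.
Since a reflection of a circle has a fixed point, $\dim V^N\neq1$.
By Proposition \ref{listone}, $N$ is therefore generated by an element of class $\cl{3A}$.
We may take $N=\gen{[1,\omega]}$, so that $V^N=\ImH$ and $G\subset\SO(4)$.

Now $B/Q$ is a flat $3$-manifold with $b_1=0$, that is, the Hantzsche--Wendt manifold.
Its holonomy group is $C_2^2$, and its fundamental group has two generators \cite[Section 3.5]{Wo}.
Hence $P=C_2^2$, and $Q$ has two generators.
By \eqref{K}, $K$ has order $3$ or $6$.
Let $H$ be the centralizer of $N$ in $G$.
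We have $H\ne G$ by Lemma \ref{coprime} (2) with $p=3$, so $H$ has index two.
It is generated by $K$ and one element $[l,r]$ with $r\in\C$, so it is abelian of order $6$ or $12$.
For $[l,r]\in G\setminus H$, both $l$ and $r$ are imaginary, so $[l,r]$ is an involution.
If $H$ were not cyclic, then $Q$ would be $C_2^3$, which needs three generators.
A generator of $H$ has eigenvalue $-1$ on $\ImH$, so its class is $\cl{6C}$ or $\cl{12A}$.
\end{proof}

Two $2$-groups consist of rational elements but need a separate argument.

\begin{Lem}\label{bad1}
The group $\gen{[i,1],[j,\zeta]}$ is not flat.
\end{Lem}
\begin{proof}
Suppose that it is flat, and put $c=[i,1]$ and $g=[j,\zeta]$.
Then $g$ has order eight and $cgc^{-1}=g^5$.
On a base circle for $\R j\subset\ImH$, the element $g$ is a rotation and $c$ is a reflection.
So $g^5$ and $g^{-1}$ act in the same way, and $g^2$ acts trivially.
Apply Lemma \ref{multiplier} to the group $\gen g$ with $\sigma=g^2$.
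Here $n=4$ and $\varepsilon=1$.
The line $\ell$ is the real span of $i$ and $k$ in $\ImH$, so $\lambda=-1$.
This is a contradiction.
\end{proof}

\begin{Lem}\label{bad2}
Let $q=[(j-k)/\sqrt2,\ j]$.
The group $\gen{Q_8\circ C_4,q}$ is not flat.
\end{Lem}
\begin{proof}
Suppose that it is flat.
Here $K=\gen{[1,i]}$ and $P=D_8$, and the centre of $P$ is generated by the half-turn about $i$.
Let $\Lambda\subset\ImH$ be the lattice of $B$, and let $L\subset\HH$ be the lattice of the fibres.

We claim that each involution $h\notin K$ of the group has a fixed point on $B$.
Otherwise $H^2(\gen h,\Lambda)\neq0$.
As $h$ has eigenvalues $1,-1,-1$, it is then diagonalizable over $\Z$, and so acts trivially on $\Lambda/2\Lambda$.
The kernel of the action of $P$ on $\Lambda/2\Lambda$ is thus non-trivial, so it contains the centre.
Hence $B=B_+\times B_-$, where the factors are tangent to $\R i$ and to its complement.
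By \eqref{K}, $B$ has a point of order four which is fixed by the half-turns about $i$ and $j$.
But the first acts by $-1$ on $B_-$, and the second acts by $-1$ on $B_+$.
This contradiction proves the claim.
Each such $h$ therefore acts freely on a fibre, and
\begin{equation}\label{nonzero}
H^2(\gen h,L)\neq0.
\end{equation}

Through $K$, the lattice $L$ is a module of rank two over the ring $R$ of Gaussian integers.
Let $\mathfrak p\subset R$ be the prime over $2$.
The involutions $h=[i,i]$ and $h=[j,i]$ are $R$-linear.
If one of them acted non-trivially on $L/\mathfrak pL\cong\mathbb F_2^2$, it would exchange the vectors of a basis.
Then $L\otimes\Z_2$ would be free over $\Z_2[\gen h]$, contradicting \eqref{nonzero}.
So both act trivially on $L/\mathfrak pL$, as does $K$.
Consequently the left multiplications by $1+i$ and $1+j$ map $L$ into $\mathfrak pL$, and left multiplication by $(1+i)(1+j)$ maps $L$ into $2L$.

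Thus $L$ is preserved by the left multiplication $w$ by $(-1+i+j+k)/2$.
Since $j-k$ anticommutes with $i+j+k$, we have $w+qwq^{-1}=-1$ on $L$.
The identity of $L$ is therefore a norm for the group $\gen q$, which forces $H^2(\gen q,L)=0$.
This contradicts \eqref{nonzero} for $h=q$.
\end{proof}

\begin{Prop}\label{two}
If $G$ is a $2$-group, then it is conjugate to a group in Theorem \ref{flat} (2).
\end{Prop}
\begin{proof}
We may assume that $[1,-1]$ is a central involution of $G$.
Its fixed space $\ImH$ is $G$-invariant and can be realized over $\Q$.
So $G\subset\SO(4)$, and $K$ has order $2$ or $4$.
As $P$ is not cyclic, it is $C_2^2$ or $D_8$.
In the latter case let $u\in P$ be a rotation of order four, with axis $\R i$.
The group $G$ is determined by $K$, $P$ and the homomorphism
$$\phi\colon P\to N_{\Sp(1)}(K)/K$$
induced by $[l,r]\mapsto r$.
The target is $\SO(3)$ if $|K|=2$, and $\mathrm O(2)$ if $|K|=4$.
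Every automorphism of $P$ is induced by conjugation in $\SO(3)$, so we may change $\phi$ by an automorphism of $P$, as well as by conjugation.

\underline{Case $|K|=2$, $P=C_2^2$.}
According as the image of $\phi$ has order $1$, $2$ or $4$, the group $G$ is
$$Q_8,\qquad\gen{[i,1],[j,j]},\qquad\gen{K,[i,i],[j,j]}.$$
The last two are conjugate to $D(\cl{4B})$ and $D(\Sigma)$.

\underline{Case $|K|=2$, $P=D_8$.}
Since $[\zeta,1]$ is not rational, $\phi(u)\neq1$.
According as the image of $\phi$ has order $2$, $4$ or $8$, the group $G$ is
$$SD_{16},\qquad\gen{[\zeta,i],[j,j]},\qquad\gen{K,[\zeta,\zeta],[j,j]}.$$
The last two are conjugate to $D(\cl{8B})$ and $D(C_2\times C_4)$.

\underline{Case $|K|=4$, $P=C_2^2$.}
Take $K=\gen{[1,i]}$.
In $\mathrm O(2)$, the rotation of order two is the class of $\zeta$, and every reflection is conjugate to the class of $j$.
So $G=\gen{K,[i,r],[j,r']}$ with
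$$(r,r')=(1,1),\ (1,j),\ (\zeta,j)\ \text{or}\ (1,\zeta).$$
The first three give $Q_8\circ C_4$, $D(C_2\times C_4)$ and $D(\cl{8A})$.
The last is excluded by Lemma \ref{bad1}.

\underline{Case $|K|=4$, $P=D_8$.}
The preimage of $\gen u$ has order $16$ and fixes a vector.
By Proposition \ref{listone} it is $M_{16}$, which is not abelian.
So $\phi(u)$ is a reflection, and we may take it to be the class of $j$.
One of the two subgroups $C_2^2\subset P$ is then mapped to rotations.
By Lemma \ref{bad1} it is mapped to the identity.
After conjugation, the axes of this subgroup are $i,j,k$, and $G$ is the group of Lemma \ref{bad2}.
Hence this case does not occur.
\end{proof}

\subsection{Construction}\label{constr}
We use mapping tori and their analogues over an interval.

\begin{Lem}\label{glue}
Let a finite group $G_0$ act freely and isometrically on a flat $6$-torus $A$.
\begin{enumerate}
\item Let $g$ be an isometry of $A$ normalizing $G_0$.
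Then the linear parts of $G_0$ and $g$, acting trivially on an additional line, generate the holonomy group of a closed flat $7$-manifold.
\item Let $c_1,c_2$ be isometries of $A$ such that each $\gen{G_0,c_k}$ contains $G_0$ with index two and acts freely.
Then the same holds for the linear parts of $G_0$, $c_1$ and $c_2$, where each $c_k$ acts by $-1$ on the additional line.
\end{enumerate}
\end{Lem}
\begin{proof}
In (1), divide $\R\times A/G_0$ by the map $(s+1,g)$.
In (2), divide it by the infinite dihedral group generated by $(-s,c_1)$ and $(1-s,c_2)$.
A non-trivial element with a fixed point on $\R$ is conjugate to one of the two generators, and these act freely on $A/G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By Propositions \ref{listone}, \ref{odd} and \ref{two}, it remains to show that the listed groups are flat.
Put $E_i=\C/\Z[i]$, $E_\omega=\C/\Z[\omega]$ and $t=(1+i)/2$.
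The point $t\in E_i$ has order two and is fixed by multiplication by $i$ and by conjugation.
The involutions $z\mapsto\pm\bar z+t$ of $E_i$ have no fixed points.

We first apply Lemma \ref{glue} (1).
A rational element of $\SU(3)$ preserves a lattice in $\C^3$, which gives the cyclic groups with $G_0=1$.
In each row of the following table, $G_0$ acts freely, because each of its non-trivial elements acts on some coordinate by a non-zero translation.
We take $A=E_i^3$ for $D_8$ and $M_{16}$, and $A=E_\omega^3$ otherwise.
$$
\begin{array}{|c|c|c|}\hline
G & \text{generators of }G_0 & g\\ \hline
D_{2n}\ (n=3,4,6) & (z_1+1/n,\ \zeta_nz_2,\ \zeta_n^{-1}z_3) & \tau\\
C_2\times C_6 & (z_1+1/2,\ -z_2,\ -z_3) & \cl{6C}\\
C_3\times C_6 & (z_1+1/\sqrt{-3},\ \omega z_2,\ \omega^2z_3) & \cl{6B}\\
C_3\times D_6 & (z_1+1/\sqrt{-3},\ \omega z_2,\ \omega^2z_3) & \omega\tau\\
M_{16} & (z_1+t,-z_2,-z_3),\ (-z_1,z_2+t,-z_3+t) & (iz_1+t/2,\ z_3,\ iz_2)\\ \hline
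\end{array}
$$
In the first four rows $g$ centralizes or inverts the generator.
In the last row it centralizes the first generator and conjugates the second to the product of the two.

For the remaining groups we apply Lemma \ref{glue} (2).
Each $\gen{G_0,c_k}$ below is a $2$-group, so it acts freely if its involutions do.

\underline{Case $D(g)$ with $g=\cl{6C},\cl{8A},\cl{12A}$.}
Let $A=E_i\times\C^2/L$, where $L$ is respectively $\Z[\omega]^2$, the image of $\Z[\zeta]$ under $\zeta\mapsto(\zeta,\zeta^3)$, or the image of $\Z[\xi]$ under $\xi\mapsto(\xi,\xi^5)$.
Take $G_0=1$, $c_1=\kappa+(t,0,0)$ and $c_2=g\kappa+(t,0,0)$.
These involutions act on $E_i$ by $\pm\bar z+t$.

\underline{Case $D(C_2\times C_4)$.}
On $A=E_i^3$, take $G_0=\gen{(z_1+t,-z_2,-z_3)}$ and
$$c_1=(\bar z_1,\ \bar z_2+t,\ \bar z_3),\qquad c_2=(i\bar z_1,\ \bar z_2+t,\ -i\bar z_3).$$
Each $c_k$ is an involution commuting with $G_0$.
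The elements of $G_0c_k$ act on the second coordinate by $\pm\bar z_2+t$.

\underline{Case $D(\cl{8B})$.}
Let $A=E_i\times(\Z[\zeta]\otimes\R)/\Z[\zeta]$, with coordinates $(z,x)$, and let $\sigma_m$ be the automorphism $\zeta\mapsto\zeta^m$.
Each $\sigma_m$ preserves the coefficient of $1$ in the basis $1,\zeta,\zeta^2,\zeta^3$.
So $x\mapsto\sigma_m(x)+1/2$ has no fixed point.
Take $G_0=1$ and the free involutions
$$c_1=(\bar z+\tfrac12,\ \zeta\sigma_7(x)),\qquad c_2=(i\bar z,\ \sigma_7(x)+\tfrac12).$$
The linear part of $c_2c_1$ is $(iz,\zeta^{-1}x)$, so the holonomy group is dihedral with the character of $D(\cl{8B})$.

\underline{Case $SD_{16}$.}
On the same torus, take $G_0=\gen a$ and
$$a=(z+t,\ -x),\qquad c_1=(i\bar z+\tfrac t2,\ \zeta\sigma_3(x)),\qquad c_2=(\bar z+\tfrac i2,\ \sigma_3(x)+\tfrac12).$$
Then $c_1^2=a$, and $c_2$ is a free involution commuting with $a$.
The product $c_2a$ acts on $E_i$ by $\bar z+1/2$, so it is free.
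The linear parts generate $SD_{16}$.
They act on $\R\oplus\C$ as the rotation group $D_8$, and on $\Z[\zeta]\otimes\R$ by the unique real $4$-dimensional representation in which the centre acts by $-1$.
This is the required representation.

\underline{Case $Q_8\circ C_4$.}
Let $\mathcal H\subset\HH$ be the Hurwitz order and $A=E_i\times\HH/\mathcal H$, with coordinates $(z,y)$.
The points $f=(1+j)/2$ and $f'=(1+k)/2$ of $\HH/\mathcal H$ have order two.
They are fixed by left and right multiplication by $i$, $j$ and $k$.
Put
\begin{align*}
a&=(z+t,\ -y), & b&=(-z,\ iyi+f),\\
c_1&=(i\bar z+\bar t/2,\ jyi+f), & c_2&=(-i\bar z+t/2,\ kyi+f').
\end{align*}
These are involutions, $a$ commutes with the others, and $c_kbc_k=ab$.
With $G_0=\gen{a,b}$, the group $\gen{G_0,c_k}$ is dihedral of order eight.
Its involutions are $a$, $b$, $ab$, $c_k$ and $ac_k$, and $a$ is free.
The maps $b,\ ab,\ c_1,\ ac_1,\ c_2,\ ac_2$ add $1/2$ to the inner product $(y,e)\in\R/\Z$ for
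$$e=j+k,\quad 1+i,\quad 1-k,\quad 1+k,\quad 1+j,\quad 1-j$$
respectively, so they are free as well.
On $\R\oplus\C$, the linear parts of $b,c_1,c_2$ are the half-turns about three orthogonal axes.
We identify these axes with $i,j,k\in\ImH$.
The holonomy group is then $\gen{[1,-1],[i,-i],[j,-i],[k,-i]}=Q_8\circ C_4$.

\underline{Case $S_4$.}
On $A=E_i^3$, put $p=1/4+i/2$ and
\begin{gather*}
a=(z_1+\tfrac12,\ -z_2+\tfrac12,\ -z_3),\qquad b=(-z_1,\ z_2+\tfrac12,\ -z_3+\tfrac12),\\
c_1=(p-\bar z_1,\ p-\bar z_3,\ p-\bar z_2).
\end{gather*}
The group $G_0=\gen{a,b}\cong C_2^2$ acts freely and is normalized by $\pi$.
The involution $c_1$ commutes with $a$, and $c_1bc_1=ab$.
Both $c_1$ and $ac_1$ add $1/2$ to $\operatorname{Im}z_1$, so $\gen{G_0,c_1}$ acts freely.
Take $c_2=\pi c_1\pi^{-1}$.
The linear parts generate $\gen{\Sigma,\pi,\tau\kappa}$.

Finally, the groups $C_2^2$, $C_2\times C_4$ and $D(\Sigma)$ lie in $D(C_2\times C_4)$, and we have
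$$C_3^2\subset C_3\times C_6,\qquad A_4\subset S_4,\qquad D(\cl{4B})\subset D(\cl{8B}),\qquad Q_8\subset Q_8\circ C_4.$$
So these groups are flat too.
\end{proof}

We can now combine the cases.

\begin{Thm}\label{main}
Up to conjugacy, exactly $48$ subgroups of $\Gt$ are holonomy groups of $\Gt$-manifolds.
They are $\Gt$, $\SU(3)$, $\SU(3)\rtimes\gen\kappa$, the nine groups of Theorem \ref{typeK}, and the $36$ groups of Theorem \ref{flat}.
\end{Thm}
\begin{proof}
If the identity component is $\SU(2)$ or trivial, apply Theorem \ref{typeK} or Theorem \ref{flat}.
The group $\Gt$ occurs by the work of Joyce \cite{Jo}.
The normalizer of $\SU(3)$ in $\Gt$ is $\SU(3)\rtimes\gen\kappa$, so there are two candidates with identity component $\SU(3)$.
Both are known to occur \cite{HM}.
Indeed, let $Y\subset\PP^5$ be the intersection of the quadric $\sum x_j^2=0$ with a general real quartic.
Complex conjugation $c$ acts freely on $Y$, and the two groups are realized by $Y\times S^1$ and $(Y\times S^1)/\gen{(c,-1)}$, where $S^1=\R/\Z$.
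\end{proof}

\end{document}
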